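\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{corIntr}[thmIntr]{Corollary}
\newtheorem{propIntr}[thmIntr]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
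\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\odisc}{\overline{\Delta}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}\DeclareMathOperator{\chd}{chd}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{Chern degrees and Faltings' criterion on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every smooth complex projective surface the Chern degrees of a complex $E$, taken at a large enough height $\alpha$, are the minima of $h^k(E\otimes V)/\rk V$ over slope semistable bundles $V$ of prescribed slope and discriminant. The bound on $\alpha$ depends only on the polarized surface. In this range, Faltings' cohomological criterion for semistability extends from curves to Bridgeland semistable objects on arbitrary surfaces, and theta functions have no base points on their moduli. On some surfaces of positive signature there is no such description at height zero.
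\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{cohomological rank functions} of Jiang and Pareschi \cite{JP} measure the generic cohomology of a complex on an abelian variety after a twist by a fractional polarization. Lahoz and Rojas \cite{LR} discovered that on an abelian surface these functions can be read off from Harder--Narasimhan (HN) filtrations for tilt stability. Their formula makes sense on any polarized surface, where it defines the \emph{Chern degree functions}.

The shape of these functions is now well understood: they are piecewise polynomial \cite{HJLY}. Their meaning is less clear. They satisfy formal analogues of Riemann--Roch, Serre vanishing and Serre duality \cite[Section~3]{LR}, but on an arbitrary surface they were not known to be dimensions of cohomology groups.

On curves of any genus, the link between stability and cohomology is a theorem of Faltings \cite{Fa,Se}: a vector bundle $E$ is semistable if and only if $H^*(E\otimes V)=0$ for some bundle $V\neq0$. In this paper we establish the corresponding link on every surface.

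Let $(X,L)$ be a smooth complex polarized surface. For $\alpha>0$ and $B\in\NS(X)_\bR$, let $\sigma_{\alpha,B}$ be the stability condition of Bridgeland and Arcara--Bertram \cite{Br,AB}. It has heart $\Coh^B(X)$ and slope $\nu_{\alpha,B}=d_{\alpha,B}/\rho_B$, where
\[
d_{\alpha,B}=\ch_2^B-\tfrac{\alpha^2}{2}L^2\rk,\qquad \rho_B=L\cdot\ch_1^B,\qquad \ch^B=e^{-B}\ch .
\]
Let $\cA_{\alpha,B}$ be the heart generated by the semistable objects of positive slope and the shifts $F[1]$ of those of nonpositive slope. The \emph{Chern degrees} of $E\in\Db(X)$ are the nonnegative numbers
\[
\chd^k_E(\alpha,B):=d_{\alpha,B}\bigl(\cH^k_{\cA_{\alpha,B}}(E)\bigr).
\]
The functions of \cite{LR} are the case $\alpha=0$, $B=-xL$; their versions at height $\alpha>0$ are used in \cite{HJLY}.

We call $(\alpha,B)$ \emph{rational} if $\alpha^2\in\bQ$ and $B\in\NS(X)_\bQ$. A nonzero vector bundle $V$ has \emph{type} $(\alpha,B)$ if, numerically,
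\[
\frac{\ch(V)\td(X)}{\rk V}=w(\alpha,B):=e^{-B}\bigl(1-\tfrac{\alpha^2}{2}L^2\bigr),
\]
that is, if $\chi(E\otimes V)=\rk V\cdot d_{\alpha,B}(E)$ for all $E$. In terms of the signature $\tau=K_X^2-8\chi(\cO_X)$, this says
\begin{equation}\label{eq:type}
\frac{c_1(V)}{\rk V}=\frac{K_X}{2}-B,\qquad
\Delta(V):=\frac{c_1(V)^2}{2(\rk V)^2}-\frac{\ch_2(V)}{\rk V}=\frac{\alpha^2L^2}{2}-\frac{\tau}{8}.
\end{equation}
Our main result is:

\begin{thmIntr}\label{main}
Let $(X,L)$ be a smooth complex polarized surface. There is a constant $\alpha_X$, depending only on $(X,L)$, such that for every rational $(\alpha,B)$ with $\alpha\geq\alpha_X$, every $E\in\Db(X)$ and every $k\in\bZ$,
\[
\chd^k_E(\alpha,B)=\min\left\{\frac{h^k(E\otimes V)}{\rk V}\;\middle|\;V\text{ is a slope semistable bundle of type }(\alpha,B)\right\}.
\]
For each $E$, a single bundle attains the minimum for all $k$.
\end{thmIntr}

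The essential point is that $\alpha_X$ depends neither on $E$ nor on $B$. So the theorem is not a statement about the Gieseker chamber of a fixed object: it detects every wall of radius at least $\alpha_X$, for all objects at once. No genericity is asked of $E$. The minimum is attained by the general member of an explicit family of bundles, once the rank is divisible enough.

The case where all Chern degrees vanish is Faltings' criterion for surfaces.

\begin{corIntr}\label{faltings}
Let $(\alpha,B)$ be rational and let $F\in\Coh^B(X)$ have finite slope $c=\nu_{\alpha,B}(F)$. Assume $\alpha^2+c^2\geq\alpha_X^2$. Then $F$ is $\sigma_{\alpha,B}$-semistable if and only if $H^*(F\otimes V)=0$ for some slope semistable bundle $V$ of type $(\sqrt{\alpha^2+c^2},B+cL)$.
\end{corIntr}

As on curves, such a $V$ defines a \emph{theta function} $\theta_V$. This is a section of a determinant line bundle, vanishing exactly at the objects $F$ with $H^*(F\otimes V)\neq0$.

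\begin{corIntr}\label{theta}
In the same range, let $\mathcal M$ be the stack of $\sigma_{\alpha,B}$-semistable objects in $\Coh^B(X)$ with a fixed numerical class of slope $c$. There is a class $u\in K_0(X)$ whose determinant line bundle on $\mathcal M$ is generated by the theta functions of slope semistable bundles of class $u$.
\end{corIntr}

Earlier results on such tensor products use special features of the surface. On $\bP^2$, Coskun, Huizenga and Kopper \cite{CHK} computed the cohomology of the product of two general stable bundles, and proposed doing the same on other surfaces. Coskun and Huizenga \cite{CH1} solved the \emph{higher rank interpolation problem}, which is the case $F=\mathcal I_Z$ of Corollary~\ref{faltings}, for monomial schemes $Z\subset\bP^2$. Coskun, Nuer and Yoshioka \cite{CNY} treated $E=\cO_X$ on K3 surfaces of Picard rank one, and asked about arbitrary surfaces and about tensor products. For quivers, analogues of Theorem~\ref{main} are due to Crawley-Boevey \cite{CB} and Fei \cite{Fei}.

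On arbitrary varieties, \'Alvarez-C\'onsul and King \cite{AK} found orthogonal objects for Gieseker semistable sheaves (see also \cite{HP}), using twists that depend on the Hilbert polynomial. The case $E=L^{-m}\oplus L^{-2m}$ of Theorem~\ref{main} gives Ulrich bundles for large multiples of $L$, which were constructed in \cite{CH2}. For the projectivity of Bridgeland moduli spaces we refer to the recent work \cite{MY}; what Corollary~\ref{theta} provides is explicit sections.

By \eqref{eq:type} and the Bogomolov inequality, some lower bound on $\alpha$ is needed in Theorem~\ref{main}. It is still needed if one allows unstable bundles and passes to a limit. The following quantitative form of an obstruction of Anghel \cite{An1,An2} shows that the functions of \cite{LR} themselves are not cohomological ranks on every surface.

\begin{propIntr}\label{negative}
Assume that $L$ is very ample and $\tau>9L^2$. Let $\alpha\geq0$ and $\beta\in\bQ$, and assume that $(\beta-\alpha,\beta+\alpha)$ contains no integer (for instance, $\alpha=0$). Then there is no sequence of vector bundles $V_n$ such that $h^k(E\otimes V_n)/\rk V_n\to\chd^k_E(\alpha,\beta L)$ for all $E$ and $k$.
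\end{propIntr}

We do not determine the optimal $\alpha_X$, and we give no effective bound on the rank of $V$.

The proof of Theorem~\ref{main} has two stages. Pulling back Steiner bundles from $\bP^2$ gives bundles that satisfy the required vanishings up to a bounded error in $B$. To remove the error, we take a general extension of two such bundles whose types lie on either side of $(\alpha,B)$. We must then show that a connecting homomorphism has maximal rank. As in \cite{AK}, this is a question about submodules of a Kronecker module. The main difficulty is that the subobjects generated by these submodules depend on the bundles, whereas our estimates require the bundles to be general with respect to the subobjects. We break this circle with many independent summands and a count of transcendence degrees.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} compares the hearts $\cA_{\alpha,B}$ and proves that Chern degrees bound cohomology from below. Section~\ref{sec:systems} sets up the genericity arguments. The two stages of the proof occupy Sections~\ref{sec:approx} and~\ref{sec:exact}. Proposition~\ref{negative} is proved in Section~\ref{sec:signature}.

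\section{Preliminaries on stability conditions}\label{sec:prelim}

Replacing $L$ by a multiple only rescales $\alpha$. In Sections~\ref{sec:prelim}--\ref{sec:exact} we may therefore fix a finite morphism $f\colon X\to\bP^2$ with $L=f^*\cO(1)$, and a line $\ell\subset\bP^2$ such that $C=f^{-1}(\ell)$ is a smooth curve of genus $g\geq2$. We write $E(j)=E\otimes L^j$. Slopes of divisors and sheaves are normalized as $\mu(D)=L\cdot D/L^2$ and $\mu(E)=\mu(c_1(E))/\rk E$. Superscripts $\pm$ denote the largest and smallest slope of an HN factor.

\subsection{Standard facts}
The heart $\Coh^B(X)$ is generated by torsion sheaves, slope semistable sheaves of slope $>\mu(B)$, and the shifts $E[1]$ of slope semistable sheaves of slope $\leq\mu(B)$. We use the following results; see \cite[Section~6]{MS} for a survey.

\begin{enumerate}
\item[(S1)] With the central charge $Z_{\alpha,B}=-d_{\alpha,B}+i\rho_B$, the $\sigma_{\alpha,B}$ form a continuous family of stability conditions, with the support property on the full numerical lattice. There is a constant $\gamma_L\geq0$ such that semistable objects satisfy
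\[
\odisc:=\rho_B^2-2L^2\rk\cdot\ch_2^B\geq0,\qquad (\ch_1^B)^2-2\rk\cdot\ch_2^B+\gamma_L\rho_B^2\geq0
\]
(\cite[Theorem~3.5]{BMS}, \cite[Theorems~6.10 and~6.13]{MS}).

\item[(S2)] The semistable objects of $\Coh^B(X)$ with a given numerical class form a bounded family \cite{To,PT}. By the support property, so do those with bounded $|Z_{\alpha,B}|$.

\item[(S3)] In the plane $B=\beta L$, the integer $\odisc$ is independent of $\beta$, and the line bundles $L^j$ are stable everywhere. If a stable object becomes strictly semistable of finite slope along a path in this plane, then its stable factors have smaller $\odisc$ (\cite[Section~3 and Appendix~A]{BMS}).

\item[(S4)] Let $F\in\Coh^B(X)$ be semistable for all $\alpha\gg0$. If $\rk F>0$, it is a slope semistable torsion-free sheaf. If $\rk F=0$, it is a torsion sheaf. If $\rk F<0$, then $\cH^{-1}(F)$ is slope semistable and $\cH^0(F)$ has finite length (\cite[Lemma~2.7]{BMS}).
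\end{enumerate}

\subsection{Comparison of hearts}
Let $(\cD^{\leq0}_{\alpha,B},\cD^{\geq0}_{\alpha,B})$ be the t-structure with heart $\cA_{\alpha,B}$. Tensoring by a line bundle $J$ carries it to the t-structure of $(\alpha,B+J)$. The \emph{tilt of $\sigma_{\alpha,B}$ at slope $c$} is the heart generated by the semistable objects of slope $>c$ and the shifts $F[1]$ of those of slope $\leq c$. The first two lemmas are known to experts (compare \cite{Li}).

\begin{lem}\label{semicircle}
For $c\in\bR$ put $\alpha_c=\sqrt{\alpha^2+c^2}$ and $B_c=B+cL$. Then $d_{\alpha_c,B_c}=d_{\alpha,B}-c\rho_B$, and $\cA_{\alpha_c,B_c}$ is the tilt of $\sigma_{\alpha,B}$ at slope $c$.
\end{lem}

\begin{proof}
The formula is immediate. For $t$ between $0$ and $c$, consider the point $(\sqrt{\alpha_c^2-(c-t)^2},B+tL)$. It moves on a semicircle from $(\alpha,B)$ to $(\alpha_c,B_c)$. The tilt at slope $c-t$ at this point is the heart of a stability condition with central charge $\rho_{B+tL}+i\,d_{\alpha_c,B_c}$, varying continuously with $t$. So it is enough to show that two slicings $\cP,\cP'$ at distance less than $\epsilon=\frac1{10}$, whose central charges have the same imaginary part $d$, have the same heart.

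Let $E\in\cP(\phi)$ with $0<\phi\leq1$. Suppose that its first $\cP'$-HN factor $E_1$ has phase $>1$. This phase is less than $1+\epsilon$, so $d(E_1)<0$. But $E_1$ is an extension of $E$ by an object of $\cP(<2\epsilon)$, so $E_1\in\cP(1-\epsilon,1]$ and $d(E_1)\geq0$, a contradiction. Dually, a last factor of phase $\leq0$ would have $d\leq0$ and lie in $\cP(0,\epsilon)$, which is impossible. Hence $\cP(0,1]\subset\cP'(0,1]$, and equality follows by symmetry.
\end{proof}

\begin{lem}\label{monotone}
If $t>|\alpha'-\alpha|$, then $\cD^{\leq0}_{\alpha',B+tL}\subset\cD^{\leq0}_{\alpha,B}$.
\end{lem}

\begin{proof}
After subdividing the segment between the two points, we may assume $t<\alpha+\alpha'$. Then the semicircles with centers $B$, $B+tL$ and radii $\alpha$, $\alpha'$ meet at a point $(\alpha'',B+sL)$. By Lemma~\ref{semicircle}, the two hearts are the tilts of $\sigma_{\alpha'',B+sL}$ at the slopes $-s<t-s$.
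\end{proof}

We also need to move $B$ in directions other than $L$. Fix a norm on $\NS(X)_\bR$.

\begin{lem}\label{comparison}
For every $R>0$ there is $e>0$ with the following property. If $\alpha\geq e$ and $|\alpha'-\alpha|+\|B'-B\|\leq R$, then
\[
\cD^{\leq0}_{\alpha,B+eL}\subset\cD^{\leq0}_{\alpha',B'}\qquad\text{and}\qquad\cD^{\geq0}_{\alpha,B-eL}\subset\cD^{\geq0}_{\alpha',B'}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{monotone} we may assume $\alpha'=\alpha\geq1$ and $B'=B+D$, with $D$ bounded and $D\cdot L=0$. The second inclusion is then equivalent to the first one for the pair $(B'-eL,-D)$. Note that $B$ and $B'$ define the same heart $\Coh^B(X)$ and the same $\rho$.

Let $G\in\Coh^B(X)$ be $\sigma_{\alpha,B'}$-semistable of rank $r$, with $d:=d_{\alpha,B'}(G)\leq0$. Write $\ch_1^{B'}(G)=\frac{\rho}{L^2}L+\eta$. The second inequality of (S1) gives
\[
-\eta^2+\alpha^2L^2r^2\leq(\gamma_L+1)\rho^2-2rd\leq(\gamma_L+1)\rho^2+\frac{\alpha^2L^2r^2}{2}+\frac{2d^2}{\alpha^2L^2}.
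\]
By the Hodge index theorem, $\|\eta\|$ and $|r|$ are at most a constant times $\rho+|d|/\alpha$. So there is $c>0$, depending only on $(X,L)$ and $R$, such that
\[
d_{\alpha,B}(G)=d+D\cdot\eta+\tfrac12D^2r\leq d+c\,(\rho+|d|/\alpha).
\]
For $\alpha\geq c$ we get $\nu_{\alpha,B}(G)\leq c$. An object of $\Coh^B(X)$ with $\nu^-_{\alpha,B}>c$ thus has no such quotient $G$, and lies in $\cA_{\alpha,B'}$. By Lemma~\ref{semicircle}, $\cD^{\leq0}_{\alpha_c,B_c}\subset\cD^{\leq0}_{\alpha,B'}$. Since $\alpha_c-\alpha<c$, the left-hand side contains $\cD^{\leq0}_{\alpha,B+2cL}$.
\end{proof}

\subsection{Chern degrees as lower bounds}
The following is the easier half of Theorem~\ref{main}.

\begin{prop}\label{lower}
Let $\alpha>\frac12\mu(K_X)$, and let $V$ be a slope semistable bundle of type $(\alpha,B)$. Then $h^k(E\otimes V)\geq\rk V\cdot\chd_E^k(\alpha,B)$ for all $E$ and $k$.
\end{prop}

\begin{proof}
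By Lemma~\ref{semicircle}, $\cA=\cA_{\alpha,B}$ is a tilt of $\Coh^{B+tL}(X)$ whenever $|t|<\alpha$. So an object $A\in\cA$ has cohomology sheaves only in degrees $-2,-1,0$, and
\[
\mu^+(\cH^{-2}(A))\leq\mu(B)-\alpha<\mu(V^\vee),\qquad
\mu^-(\cH^0(A))\geq\mu(B)+\alpha>\mu(V^\vee\otimes\omega_X).
\]
Semistability of $V$ and Serre duality give $H^p(A\otimes V)=0$ for $|p|\geq2$. Hence $h^0(A\otimes V)\geq\chi(A\otimes V)=\rk V\cdot d_{\alpha,B}(A)$. For the same reason, no nonzero differential enters or leaves the column $p=0$ of the spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=H^p\bigl(\cH^q_\cA(E)\otimes V\bigr)\Longrightarrow H^{p+q}(E\otimes V).
\end{equation}
The inequality follows.
\end{proof}

\section{Systems of vector bundles}\label{sec:systems}

The rank of our bundles must be allowed to grow with the object. We use the following terminology.

\begin{defn}
A \emph{system} $\cS$ consists of irreducible varieties $\cS_r$, for $r$ in a nonempty set of positive integers, each carrying a family of vector bundles of rank $r$. We require that $V^{\oplus N}$ occurs in $\cS_{Nr}$ whenever $V$ occurs in $\cS_r$. The system is \emph{additive} if it is closed under arbitrary finite direct sums.

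A property holds for \emph{general} $V\in\cS$ if there is $r_0$ such that it holds on a dense open subset of $\cS_r$ for every multiple $r$ of $r_0$.
\end{defn}

Finitely many such properties can be imposed at once. By semicontinuity, an inequality
\begin{equation}\label{eq:ineq}
h^i(E\otimes V)\leq\lambda\rk V
\end{equation}
holds for general $V\in\cS$ as soon as it holds for one member $V_0$, and one can take $r_0=\rk V_0$.

\begin{lem}\label{uniform}
Consider a set of pairs $(E,\lambda)$, where $E$ lies in a bounded family and $\lambda$ lies in a finite set. If for each pair \eqref{eq:ineq} holds for general $V\in\cS$, then the same $r_0$ can be used for all pairs.
\end{lem}

\begin{proof}
We may fix $\lambda$. A member $V_0$ that works for $E$ also works on a neighborhood of $E$ in the parameter space. Every subset of a noetherian space is quasi-compact, so finitely many members suffice. Take a common multiple of their ranks.
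\end{proof}

Next, let $P,Q,\cL$ be finite-dimensional vector spaces with a linear map $\cL\to\Hom(P,Q)$. For a subspace $U\subset P$, let $\cL U\subset Q$ be the span of its images, and put
\[
\delta(U)=\dim U+\codim\cL U.
\]
Since $\delta(U+U')+\delta(U\cap U')\geq\delta(U)+\delta(U')$, there is a unique largest subspace maximizing $\delta$. We call it the \emph{extremal subspace}.

\begin{lem}\label{ncrank}
Let $a,b\geq1$. For sufficiently divisible $N$, a general element of $\cL\otimes\Hom(\bC^{aN},\bC^{bN})$ defines a map $P^{\oplus aN}\to Q^{\oplus bN}$ which is
\begin{enumerate}
\item injective, if $a\dim U\leq b\dim\cL U$ for all $U\subset P$;
\item surjective, if $a\codim U\geq b\codim\cL U$ for all $U\subset P$.
\end{enumerate}
For $a=b=1$ these conditions read $\max\delta\leq\dim Q$ and $\max\delta\leq\dim P$, respectively.
\end{lem}

\begin{proof}
For $a=b=1$ this follows from the formula for the noncommutative rank (\cite[Theorem~1]{FR}, \cite{IQS}): for sufficiently divisible $N$, the general map has rank $N(\dim P+\dim Q-\max\delta)$. In general, apply this to $\cL\otimes\Hom(\bC^a,\bC^b)$. The extremal subspace of $P\otimes\bC^a$ is $\mathrm{GL}_a$-invariant, so it has the form $U\otimes\bC^a$.
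\end{proof}

\section{Approximate vanishing}\label{sec:approx}

In this section we construct bundles of type $(\alpha,B)$ that satisfy the vanishings predicted by Theorem~\ref{main}, up to a bounded shift of $B$.

\subsection{The projective plane}
For $m\geq1$ and $r\geq2$, let $\cS(m)_r$ be the set of matrices of linear forms that define an exact sequence
\[
0\to\cO(-1)^{\oplus mr}\to\cO^{\oplus(m+1)r}\to S\to0
\]
on $\bP^2$, with $S$ locally free and $S|_\ell\cong\cO_\ell(m)^{\oplus r}$. Both conditions are open and nonempty, and $\cS(m)$ is an additive system. Its members have type $(m+\frac12,-m-\frac32)$.

\begin{prop}\label{plane}
Let $G\in\cA_{m+\frac12,-m-\frac32}\subset\Db(\bP^2)$. Then $H^i(G\otimes S)=0$ for $i\neq0$ and general $S\in\cS(m)$.
\end{prop}

\begin{proof}
We pass to a quiver heart, as in \cite{ABCH}. The heart $\cQ=\cA_{\frac12,-1}$ contains $\cO$, $\cO(-1)[1]$ and $\cO(-2)[2]$. Under Beilinson's equivalence these are the simple modules over $\End(\cO\oplus T_{\bP^2}(-1)\oplus\cO(1))$. Nested hearts coincide, so $\cQ$ is the category of modules over this algebra.

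In particular, for $G\in\cQ$ the cohomology of $G$ and of $G(-1)$ lies in degree $0$. With $\cL=H^0(\cO(1))$, a subspace $U\subset H^0(G(-1))$ generates a subobject $G_U\subset G$ such that $H^0(G_U(-1))=U$ and $H^0(G_U)=\cL U$. Moreover, $R\Gamma(G\otimes S)$ is the cone of
\begin{equation}\label{eq:steiner}
H^0(G(-1))^{\oplus mr}\to H^0(G)^{\oplus(m+1)r}.
\end{equation}

Write $\cA$ for the heart in the statement and $d$ for its degree, so that $d(G)=(m+1)\chi(G)-m\chi(G(-1))$. The semicircles with endpoints $\{-2m-2,-1\}$ and $\{-\frac32,-\frac12\}$ cross. By Lemma~\ref{semicircle}, the slicing $\cP$ at the crossing point satisfies $\cA=\cP(\phi,\phi+1]$ and $\cQ=\cP(\psi,\psi+1]$ for some $\phi<\psi<\phi+1$.

Let $G\in\cQ$ be $\cP$-semistable. If its phase is at most $\phi+1$, then $d(G_U)\geq0$ for all $U$. By Lemma~\ref{ncrank}, \eqref{eq:steiner} is injective for general $S$, so the statement holds for $G$. If the phase exceeds $\phi+1$, then $d(G/G_U)\leq0$ for all $U$. Now \eqref{eq:steiner} is surjective for general $S$, so the statement holds for $G[-1]$. These two kinds of objects generate $\cA$ under extensions.
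\end{proof}

\subsection{Pullback from the plane}
\'Etale Galois covers preserve tilt semistability by \cite[Proposition~6.1]{BMS}. We need the same for the ramified cover $f$. We argue by induction on discriminants, a method also taken from \cite{BMS}.

\begin{prop}\label{pullback}
If $G\in\Coh^\beta(\bP^2)$ is $\sigma_{\alpha,\beta}$-semistable, then $f^*G\in\Coh^{\beta L}(X)$ is $\sigma_{\alpha,\beta L}$-semistable of the same slope. In particular $f^*\cA_{\alpha,\beta}\subset\cA_{\alpha,\beta L}$.
\end{prop}

\begin{proof}
The map $f$ is flat and preserves slope semistability \cite[Lemma~3.2.2]{HL}. So $f^*$ preserves the hearts $\Coh^\beta$. It multiplies $v=(v_0,v_1,v_2)=(L^2\rk,L\cdot\ch_1,\ch_2)$ by $\deg f$, so it preserves tilt slopes. The case of infinite slope is then clear.

Suppose that the statement fails. Then at some point $\sigma$ of the $(\alpha,\beta)$-plane there are stable objects $G$ on $\bP^2$ and $Q$ on $X$, in the respective hearts, with
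\[
+\infty>\nu(G)>\nu(Q)\qquad\text{and}\qquad\Hom(f^*G,Q)\neq0.
\]
Choose $(\sigma,G,Q)$ with $\odisc(G)+\odisc(Q)$ minimal.

We use the coordinates $(\beta,y)$, where $y=(\alpha^2+\beta^2)/2$. Put $\rho_E=v_1(E)-\beta v_0(E)$ and $n_E=v_2(E)-yv_0(E)$, so that $\nu(E)=n_E/\rho_E-\beta$. The function $q=n_G\rho_Q-n_Q\rho_G$ is affine in $(\beta,y)$. Its derivative with respect to $y$ is the constant
\[
\kappa=v_0(Q)\rho_G-v_0(G)\rho_Q.
\]
The point $\sigma$ lies in the convex open set
\[
\Omega=\{y>\beta^2/2,\ \rho_G>0,\ \rho_Q>0,\ q>0\}.
\]
Both objects are stable throughout $\Omega$. Otherwise, follow a segment from $\sigma$ until one of them first becomes strictly semistable. Some pair of stable factors at that point still has a nonzero morphism, and by (S3) this contradicts minimality.

\smallskip
\emph{Case $\kappa>0$.} Here $\Omega$ contains the vertical ray above $\sigma$. So $G$ and $Q$, and therefore also $f^*G$, have the form described in (S4). We have $v_0(Q)/\rho_Q>v_0(G)/\rho_G$, and $Q$ receives no nonzero map from a sheaf of finite length. If the ranks are both positive or both negative, then $\mu(G)>\mu(Q)$. Otherwise, either $Q$ is a torsion-free sheaf and $\cH^0(f^*G)$ is torsion, or $Q$ is a torsion sheaf and $\cH^0(f^*G)$ has finite length. In all cases $\Hom(f^*G,Q)=0$, a contradiction.

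\smallskip
\emph{Case $\kappa\leq0$.} Let $s$ be the value of $n_G/\rho_G$ at $\sigma$. Let $W$ be the chord of $\{y>\beta^2/2\}$ through $\sigma$ with slope $s$. For every $E$, the function $n_E-s\rho_E$ is constant on $W$. It is zero for $G$ and negative for $Q$. The central charge of $G$ never vanishes, because $\odisc(G)\geq0$. Hence $\rho_G>0$ on $W$, and $q=\rho_G(s\rho_Q-n_Q)>0$ on $W$.

Let $\Omega'$ be the part of $\{y>\beta^2/2\}$ on or below $W$. Since $\kappa\leq0$, we have $\rho_G>0$ and $q>0$ on $\Omega'$. Suppose that $\rho_Q=0$ at a point of $\Omega'$. Then $v_0(Q)\neq0$, and $\kappa\leq0$ forces $v_0(Q)<0$. Now $\odisc(Q)\geq0$ gives $v_0(Q)n_Q\leq v_0(Q)^2(\beta^2/2-y)<0$. So $n_Q>0$ and $q<0$ at this point, which is absurd. Therefore $\Omega'\subset\Omega$.

In the $(\alpha,\beta)$-plane, $\Omega'$ is a half-disc with center $s$, and $\nu(G)=s-\beta$ on its boundary semicircle. By continuity, $\Omega'$ contains a point with $\alpha<\frac12$ and $\nu(G)=0$. At this point, let $j$ be an integer in $(\beta+\alpha,\beta-\alpha+3)$. Then $\cO(j)$ and $\cO(j-3)[1]$ are stable objects of $\Coh^\beta(\bP^2)$, of positive and negative slope respectively. Stability of $G$ and Serre duality give $R\Hom(\cO(j),G)=0$. The interval contains two consecutive integers, so by Beilinson's theorem the stable object $G$ is a shift of a line bundle. Then $f^*G$ is stable at $\sigma$ by (S3), which contradicts $\Hom(f^*G,Q)\neq0$.
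\end{proof}

\subsection{Arbitrary surfaces}

\begin{prop}\label{approx}
There is an integer $e\geq1$, depending only on $f$, such that for every rational $(\alpha,B)$ with $\alpha\geq e$ there is an additive system $\cT(\alpha,B)$ of bundles of type $(\alpha,B)$ with the following properties.
\begin{enumerate}
\item If $E\in\cD^{\leq0}_{\alpha,B+eL}$, then $H^{>0}(E\otimes T)=0$ for general $T\in\cT(\alpha,B)$.
\item If $E\in\cD^{\geq0}_{\alpha,B-eL}$, then $H^{<0}(E\otimes T)=0$ for general $T\in\cT(\alpha,B)$.
\item For every member $T$, the restriction $T|_C$ is a direct sum of line bundles $J$ with $|\deg J/L^2+\mu(B)|\leq e$. Consequently $|\mu^\pm(T)+\mu(B)|\leq e$.
\end{enumerate}
\end{prop}

\begin{proof}
For $m\geq1$ and $B'\in\frac12K_X+\NS(X)$, fix a line bundle $J$ of class $\frac12K_X-B'-mL$. The bundles $T=f^*S\otimes J$, with $S\in\cS(m)$, form an additive system. We call it the \emph{block} $(m,B')$. Its members satisfy
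\[
\frac{\ch(T)\td(X)}{\rk T}=e^{-B'}\Bigl(1-\frac{m^2+m}{2}L^2-\frac\tau8[\mathrm{pt}]\Bigr),\qquad H^i(E\otimes T)=H^i\bigl(f_*(E\otimes J)\otimes S\bigr).
\]
Let $K_f=K_X+3L$. By Proposition~\ref{pullback}, $f^*$ is t-exact. So its right adjoint $f_*$ is left t-exact, and its left adjoint $f_*(-\otimes\cO(K_f))$ is right t-exact. Proposition~\ref{plane} then gives, for general $T$ in the block,
\begin{equation}\label{eq:block}
\begin{aligned}
E\in\cD^{\leq0}_{m+\frac12,\,B'+\frac12K_f}&\ \Longrightarrow\ H^{>0}(E\otimes T)=0,\\
E\in\cD^{\geq0}_{m+\frac12,\,B'-\frac12K_f}&\ \Longrightarrow\ H^{<0}(E\otimes T)=0.
\end{aligned}
\end{equation}

Write $B=\sum t_iB_i$ as a rational convex combination of points $B_i\in\frac12K_X+\NS(X)$, with $\|B_i-B\|$ bounded independently of $B$. The corresponding combination of the classes of the blocks $(m,B_i)$ is
\[
e^{-B}\Bigl(1-\frac{m^2+m+\gamma}{2}L^2\Bigr),\qquad\text{where}\quad\gamma=\frac1{L^2}\Bigl(\frac\tau4-\sum t_i(B_i-B)^2\Bigr).
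\]
The number $\gamma$ is rational and uniformly bounded. For large $\alpha$, choose $m$ such that $m(m+1)\leq\alpha^2-\gamma<(m+1)(m+2)$. Then $|m-\alpha|\leq2$, and $w(\alpha,B)$ is a rational convex combination of the classes of the blocks $(m,B_i)$ and $(m+1,B_i)$.

Let $\cT(\alpha,B)$ consist of the direct sums of members of these blocks, with ranks proportional to the coefficients. Properties (1) and (2) follow from \eqref{eq:block} and Lemma~\ref{comparison}. On $C$, a member of the block $(m,B')$ is a sum of line bundles of degree $L\cdot(\frac12K_X-B')$. This gives (3) after enlarging $e$; for the last assertion, restrict a torsion-free quotient of $T$ or $T^\vee$ to $C$.
\end{proof}

\section{Exact vanishing}\label{sec:exact}

With $e$ as in Proposition~\ref{approx}, set
\[
e_1=e+2,\qquad M=13e_1+g,\qquad\alpha_X=9M^2.
\]
By adjunction, $\alpha_X>\frac12\mu(K_X)$. Fix a rational pair $(\alpha,B)$ with $\alpha\geq\alpha_X$, and put
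\[
\bar\alpha=\sqrt{\alpha^2-4M^2}\geq8M^2,\qquad\bar B=B-2ML.
\]
Until the proof of Theorem~\ref{main} is complete, $\nu$, $\rho$ and the semistability of objects refer to $\sigma_{\bar\alpha,\bar B}$. Subobjects, kernels and cokernels are taken in $\Coh^{\bar B}(X)$.

For $c\in\bR$ let $(\alpha_c,B_c)=(\sqrt{\bar\alpha^2+c^2},\bar B+cL)$, and write $d_c$ and $\cD_c$ for the degree and t-structure at this point. By Lemma~\ref{semicircle}, $\cD_c$ is the tilt at slope $c$, and $d_c=d_0-c\rho$. The given pair $(\alpha,B)$ corresponds to $c=2M$. We work with the two systems
\[
\cT=\cT(\alpha_M,B_M)\qquad\text{and}\qquad\cT'=\cT(\alpha_{3M},B_{3M}).
\]

\subsection{An inequality of Clifford type}

\begin{lem}\label{clifford}
Let $c\in\{M,3M\}$, $\lambda\geq M$ and $F\in\Coh^{\bar B}(X)$. A general $T\in\cT(\alpha_c,B_c)$ satisfies:
\begin{enumerate}
\item $H^i(F\otimes T)=0$ for $i\neq0,1$.
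\item $H^0(F\otimes T)=0$ if $\nu^+(F)\leq c-e_1$, and $H^1(F\otimes T)=0$ if $\nu^-(F)>c+e_1$.
\item $h^0(F\otimes T)\leq\lambda\rho(F)\rk T$ if $\nu^+(F)\leq c+\lambda$, and $h^1(F\otimes T)\leq\lambda\rho(F)\rk T$ if $\nu^-(F)\geq c-\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $F$ is semistable. For $c'\in[0,4M]$ we have $0\leq\alpha_{c'}-\bar\alpha\leq1$. So Lemma~\ref{monotone} and Proposition~\ref{approx} give, for such $c'$, for $j\in\bZ$ and for general $T$,
\begin{equation}\label{eq:rules}
\begin{aligned}
E\in\cD^{\leq0}_{c'},\quad c'+j\geq c+e_1&\ \Longrightarrow\ H^{>0}(E(j)\otimes T)=0,\\
E\in\cD^{\geq0}_{c'},\quad c'+j\leq c-e_1&\ \Longrightarrow\ H^{<0}(E(j)\otimes T)=0.
\end{aligned}
\end{equation}
Applying this to $F$ and $F[1]$, with $j=0$ and $c'=c\pm e_1$, proves (1) and (2). When the slope is finite, $\chi(F\otimes T)=(\nu(F)-c)\rho(F)\rk T$. So (3) follows, unless
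\[
c-e_1<\nu(F)\leq c+e_1.
\]

Assume these inequalities and put $s=2e_1$. By \eqref{eq:rules} with $c'=c-e_1$, we have $H^{>0}(F(s)\otimes T)=0$. With $c'=0$, we get $H^{<0}(F(j)\otimes T)=0$ for $0\leq j\leq3s$. The Koszul complex
\[
0\to\cO_X\to\cO_X(s)^{\oplus3}\to\cO_X(2s)^{\oplus3}\to\cO_X(3s)\to0
\]
of the $s$-th powers of the coordinates of $\bP^2$ then yields
\[
h^0(F\otimes T)\leq3h^0(F(s)\otimes T)=3\rk T\cdot d_c(F(s)).
\]
Write $\nu=\nu(F)$, $\rho=\rho(F)$ and $v_0=L^2\rk F$. Then
\[
d_c(F(s))=(\nu-c+s)\rho+s\bigl(\tfrac s2-c\bigr)v_0.
\]
The inequality $\odisc(F)\geq0$ reads $\bar\alpha^2v_0^2+2\nu\rho v_0\leq\rho^2$. Since $|\nu|\leq4M\leq\bar\alpha/2$, it implies $|v_0|\leq2\rho/\bar\alpha$. The last term of $d_c(F(s))$ is therefore at most $6M^2\rho/\bar\alpha\leq\rho$, and $d_c(F(s))\leq4e_1\rho$. We conclude that
\[
h^0(F\otimes T)\leq12e_1\rho\rk T,\qquad h^1(F\otimes T)=h^0(F\otimes T)-\chi(F\otimes T)\leq13e_1\rho\rk T.\qedhere
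\]
\end{proof}

\subsection{The system of extensions}
Let $T\in\cT$ and $T'\in\cT'$. By Proposition~\ref{approx}(3),
\begin{equation}\label{eq:inheart}
\Hom(T,T')=0\qquad\text{and}\qquad T^\vee,\ T^\vee(-1)\in\Coh^{\bar B}(X).
\end{equation}
The second property is the reason for working at $\bar B$ instead of $B$. It lets us view a class in $H^0(F\otimes T)$ as a morphism $T^\vee\to F$ inside the heart.

Call the pair $(T,T')$ \emph{admissible} if $H^2(T^\vee(-1)\otimes T')=0$. This implies $\Ext^2(T,T')=0$. By Lemma~\ref{clifford}(1), for each $T$ the pair is admissible for general $T'$.

Over the open set of admissible pairs in $\cT_r\times\cT'_r$, the spaces $\Ext^1(T,T')$ form a vector bundle. Its total space $\cV_{2r}$ carries a universal extension
\begin{equation}\label{eq:ext}
0\to T'\to V\to T\to0.
\end{equation}
The nonempty $\cV_{2r}$ form a system $\cV$. Its members have type $(\alpha,B)$, because $d_M+d_{3M}=2d_{2M}$.

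\begin{prop}\label{semistable}
A general $V\in\cV$ is slope semistable.
\end{prop}

\begin{proof}
It suffices to find one member with $V|_C$ semistable. Fix an admissible pair $(T,T')$ of equal ranks. Then $\Ext^1_X(T,T')$ surjects onto $\cL=\Ext^1_C(T|_C,T'|_C)$.

Choose a semistable bundle $G$ on $C$ with $\chi(G\otimes(T\oplus T'))=0$. Since $M-2e\geq g$, Proposition~\ref{approx}(3) shows that $G\otimes T$ is a sum of semistable bundles of slope $\geq2g-1$, and $G\otimes T'$ is a sum of semistable bundles of slope $\leq-1$. Their only cohomology groups are $P=H^0(G\otimes T)$ and $Q=H^1(G\otimes T')$, which have the same dimension $h$.

For $U\subset P$, let $I\subset G$ be the image of $U\otimes T^\vee|_C$. Then $\dim U\leq h^0(I\otimes T)$ and $\codim\cL U=h^1((G/I)\otimes T')$. A subsheaf $I'$ of a semistable bundle of slope $s\geq2g-1$ satisfies $h^0(I')\leq(s+1-g)\rk I'$, by Riemann--Roch and Clifford's theorem applied to its HN factors. With Serre duality, this gives
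\[
\delta(U)\leq\frac{\rk I}{\rk G}\,h+\frac{\rk(G/I)}{\rk G}\,h=h.
\]
By Lemma~\ref{ncrank}, some extension $V$ of $T^{\oplus N}$ by $T'^{\oplus N}$ has $H^*(C,G\otimes V)=0$. So no subsheaf $V_1\subset V|_C$ has $\chi(G\otimes V_1)>0$, which means that $V|_C$ is semistable.
\end{proof}

\subsection{The connecting homomorphism}
We come to the central step.

\begin{prop}\label{key}
Let $F\in\Coh^{\bar B}(X)$ be semistable. For general $V\in\cV$, the cohomology of $F\otimes V$ vanishes outside degree $0$ if $\nu(F)\geq2M$, and outside degree $1$ if $\nu(F)\leq2M$.
\end{prop}

\begin{proof}
If $\nu(F)=+\infty$, this follows from Lemma~\ref{clifford}. Otherwise put
\[
\lambda=M+|\nu(F)-2M|,\qquad\text{so that}\quad3M-\lambda\leq\nu(F)\leq M+\lambda.
\]
We will construct one member of $\cV$ with the required vanishing.

\smallskip
\emph{Step 1: the rank of the summands of $T$.} We claim that there is $r$ such that, for every subobject $I\subset F$, the inequality
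\begin{equation}\label{eq:sub}
h^0(I\otimes T)\leq\lambda\rho(I)\,r
\end{equation}
holds on a dense open subset of $\cT_r$. This subset may depend on $I$.

It is enough to treat the HN factors $G$ of such subobjects. They satisfy $\nu(G)\leq\nu(F)$ and $0<\rho(G)\leq\rho(F)$. Fix a member $T_0\in\cT$. If $\nu(G)<\nu^-(T_0^\vee)$, then $H^0(G\otimes T_0)=0$, so every multiple of $\rk T_0$ works for $G$. The remaining $G$ have bounded central charge, so they lie in a bounded family by (S2). For these, apply Lemmas~\ref{clifford}(3) and~\ref{uniform}.

We also take $r$ divisible enough that Lemma~\ref{clifford}(1),(2) hold for $F$ on a dense open subset of $\cT_r$.

\smallskip
\emph{Step 2: the rank of the summands of $T'$.} As $\bar B$ is rational, $\rho$ takes only a finite number $n_0$ of values in $[0,\rho(F)]$. Consider all morphisms
\[
\varphi\colon T_1^\vee\oplus\dots\oplus T_l^\vee\to F,\qquad0\leq l\leq n_0,\quad T_i\in\cT_r.
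\]
Their cones $E_\varphi$ form a bounded family. By \eqref{eq:inheart}, there is a triangle $(\ker\varphi)[1]\to E_\varphi\to\coker\varphi$. Apply Lemma~\ref{clifford}(1) to the kernel and Lemma~\ref{clifford}(3) to the cokernel. For general $T'\in\cT'$ this gives
\begin{equation}\label{eq:quot}
h^1(E_\varphi\otimes T')\leq\lambda\rho(\coker\varphi)\rk T'.
\end{equation}
By Lemma~\ref{uniform}, there is a multiple $r'$ of $r$ such that, for each $\varphi$, \eqref{eq:quot} holds on a dense open subset of $\cT'_{r'}$. We may also assume that Lemma~\ref{clifford}(1),(2) hold for $F$ on a dense open subset of $\cT'_{r'}$, and that $\cT_r\times\cT'_{r'}$ contains an admissible pair.

\smallskip
\emph{Step 3: independent summands.} Let $\Bbbk\subset\bC$ be a countable algebraically closed field over which $X$, $L$, $F$ and the families $\cT_r$, $\cT'_{r'}$ are defined. The group $\Aut(\bC/\Bbbk)$ acts semilinearly on $\Db(X)$. It preserves ranks and $L$-degrees, hence also $\Coh^{\bar B}(X)$ and $\rho$.

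Let $h$ be the generic value of $h^0(F\otimes T)$ on $\cT_r$. Choose
\[
n>n_1:=n_0(\dim\cT_r+h),\qquad m=nr'/r\geq n,
\]
and a point $(T_1,\dots,T_m,T'_1,\dots,T'_n)$ of $(\cT_r)^m\times(\cT'_{r'})^n$ that is generic over $\Bbbk$. By additivity, $T=\bigoplus T_i$ and $T'=\bigoplus T'_j$ are members of $\cT$ and $\cT'$. They have the same rank $R=mr=nr'$, and they form an admissible pair. Consider the cup product $\cL\to\Hom(P,Q)$, where
\[
\cL=\Ext^1(T,T'),\qquad P=H^0(F\otimes T),\qquad Q=H^1(F\otimes T').
\]
Its extremal subspace $U$ is invariant under $\Aut(T)$. Hence
\[
U=\bigoplus U_i,\quad U_i\subset\Hom(T_i^\vee,F),\qquad\cL U=\bigoplus U'_j,\quad U'_j\subset H^1(F\otimes T'_j).
\]
By genericity, every permutation of the $T_i$, or of the $T'_j$, is induced by an element of $\Aut(\bC/\Bbbk)$. Since $U$ is unique, $\dim U_i$ is independent of $i$ and $\codim U'_j$ is independent of $j$. Thus
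\begin{equation}\label{eq:symmetry}
\delta(U)=m\dim U_i+n\codim U'_j\qquad\text{for any }i,j.
\end{equation}

\smallskip
\emph{Step 4: bounding $\delta(U)$.} Choose elements $u_1,\dots,u_l$, with $u_a\in U_{i_a}$, so that the morphism
\[
\varphi=(u_1,\dots,u_l)\colon\bigoplus_aT_{i_a}^\vee\to F
\]
has $\rho(\im\varphi)$ as large as possible. Discarding those that do not increase $\rho$, we may assume $l\leq n_0$. Let $I\subset F$ be the preimage of the largest subobject of $\coker\varphi$ with $\rho=0$. By maximality, the image in $\coker\varphi$ of any element of any $U_i$ has $\rho=0$. Hence
\begin{equation}\label{eq:Ui}
U_i\subset H^0(I\otimes T_i)\qquad\text{for all }i.
\end{equation}
On the other hand, $U'_j$ contains the image of $\bigoplus_aH^1(T_{i_a}^\vee\otimes T'_j)\to H^1(F\otimes T'_j)$. Hence
\begin{equation}\label{eq:Uj}
\codim U'_j\leq h^1(E_\varphi\otimes T'_j)\qquad\text{for all }j.
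\end{equation}

The bundles $T_{i_a}$ and the morphism $\varphi$ are defined over an algebraically closed field $\Bbbk'\supset\Bbbk$ of transcendence degree at most $n_1$. The points $T_1,\dots,T_m$ are independent over $\Bbbk$, so at most $n_1$ of them fail to be generic over $\Bbbk'$. The same holds for $T'_1,\dots,T'_n$. We can therefore pick $i$ and $j$ such that each of $T_i$ and $T'_j$ is generic over $\Bbbk'$.

The objects $I$ and $E_\varphi$ are determined by $\varphi$, so their isomorphism classes are fixed by $\Aut(\bC/\Bbbk')$. The dense open sets where \eqref{eq:sub} and \eqref{eq:quot} hold are thus invariant under this group. The points generic over $\Bbbk'$ form a single Zariski dense orbit, so they all lie in these open sets. Consequently \eqref{eq:sub} holds for $T_i$ and \eqref{eq:quot} holds for $T'_j$. Since $\rho(I)+\rho(\coker\varphi)=\rho(F)$, formulas \eqref{eq:symmetry}--\eqref{eq:Uj} give
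\[
\max\delta=\delta(U)\leq\lambda\rho(F)R.
\]

\smallskip
\emph{Step 5: conclusion.} Let $V$ be a general extension of $T^{\oplus N}$ by $T'^{\oplus N}$, with $N$ sufficiently divisible. The cohomology of $F\otimes V$ lies in degrees $0$ and $1$. The connecting homomorphism $\partial\colon P^{\oplus N}\to Q^{\oplus N}$ is given by a general element of $\cL\otimes\End(\bC^N)$.

If $\nu(F)\leq2M$, then $H^0(F\otimes T')=0$ and $\dim Q=(3M-\nu(F))\rho(F)R=\lambda\rho(F)R$. By Lemma~\ref{ncrank}, $\partial$ is injective, so $H^0(F\otimes V)=0$.

If $\nu(F)\geq2M$, then $H^1(F\otimes T)=0$ and $\dim P=(\nu(F)-M)\rho(F)R=\lambda\rho(F)R$. Now $\partial$ is surjective, so $H^1(F\otimes V)=0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
The heart $\cA=\cA_{\alpha,B}$ is the tilt of $\sigma_{\bar\alpha,\bar B}$ at slope $2M$. By Proposition~\ref{key}, for $A\in\cA$ and general $V\in\cV$ the cohomology of $A\otimes V$ lies in degree $0$. Its dimension is then $\rk V\cdot d_{\alpha,B}(A)$. Apply this to the finitely many nonzero objects $\cH^k_\cA(E)$. The spectral sequence \eqref{eq:ss} gives
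\[
h^k(E\otimes V)=\rk V\cdot\chd^k_E(\alpha,B)\qquad\text{for all }k
\]
for general $V\in\cV$. A general $V$ is slope semistable by Proposition~\ref{semistable}, and these values are minimal by Proposition~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{faltings}]
Put $(\alpha',B')=(\sqrt{\alpha^2+c^2},B+cL)$. This is a rational pair with $\alpha'\geq\alpha_X$. If $F_i$ are the $\sigma_{\alpha,B}$-HN factors of $F$, then Lemma~\ref{semicircle} gives
\[
\sum_k\chd^k_F(\alpha',B')=\sum_i\bigl|d_{\alpha,B}(F_i)-c\rho_B(F_i)\bigr|.
\]
The right-hand side vanishes exactly when $F$ is semistable. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{theta}]
Keep the notation $(\alpha',B')$. An object $F\in\mathcal M$ satisfies $F[1]\in\cA_{\alpha',B'}$ and $d_{\alpha',B'}(F)=0$. By Lemma~\ref{semicircle}, it lies in $\Coh^{B'+tL}(X)$ whenever $|t|<\alpha'$. As in the proof of Proposition~\ref{lower}, it follows that $H^i(F\otimes V)=0$ for $i\neq0,1$ and every slope semistable $V$ of type $(\alpha',B')$.

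Let $\mathcal F$ be the universal object and $p\colon\mathcal M\times X\to\mathcal M$ the projection. Locally, $Rp_*(\mathcal F\otimes V)$ is a map between two vector bundles of the same rank. Its determinant is the section $\theta_V$ of $\det Rp_*(\mathcal F\otimes V)^{-1}$.

Let $\cV$ be the system attached to $(\alpha',B')$. By construction, its members of a given rank have the same class in $K_0(X)$. By (S2) and Lemma~\ref{uniform}, there is a single rank in which every $F\in\mathcal M$ has $H^*(F\otimes V)=0$ for some slope semistable member $V$. Then $\theta_V$ does not vanish at $F$.
\end{proof}

\section{Surfaces of positive signature}\label{sec:signature}

Anghel \cite{An1} showed that Hirzebruch's covers of exponent $n$ of the Hesse arrangement carry a very ample class $L$ with $\tau/L^2=(3n^2-11)/7$. So Proposition~\ref{negative} applies to these surfaces for $n\geq5$. As in \cite{An1,An2}, the obstruction comes from the Bogomolov inequality.

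\begin{proof}[Proof of Proposition~\ref{negative}]
After a twist we may assume $0\leq\beta-\alpha\leq\beta+\alpha\leq1$. Then the Chern degrees of $L^t$ vanish outside degree $2$ for $t\leq0$, and outside degree $0$ for $t\geq1$. For a vector bundle $V$ put
\[
\epsilon(V)=h^0(V)+h^1(V(-1))+h^1(V(2))+h^2(V(1)).
\]
Along a sequence as in the statement, both $\epsilon(V_n)$ and $h^1(V_n)$ would be $o(\rk V_n)$. So it suffices to prove, with $t_0=\max(3,|\mu(K_X)|)$, that every vector bundle satisfies
\begin{equation}\label{eq:obstruction}
h^1(V)\geq\frac{\tau-9L^2}{8}\bigl(\rk V-\epsilon(V)\bigr)-t_0\,\epsilon(V).
\end{equation}

Let $V_i$ be the slope HN factors of $V$, of ranks $r_i$, and put $x_i=\mu(V_i)-\frac12\mu(K_X)$. Let $C\in|L|$ be a smooth curve. Riemann--Roch, the Bogomolov inequality and the Hodge index theorem give
\[
\chi(V_i(t)|_C)=r_iL^2\bigl(x_i+t-\tfrac12\bigr),\qquad\chi(V_i)\leq r_i\Bigl(\frac{L^2x_i^2}{2}-\frac\tau8\Bigr).
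\]
Let $y_i$ be the distance from $x_i$ to $[-\frac32,\frac12]$. Restrict to $C$ the subsheaf of $V$ formed by the factors with $x_i>\frac12$, and the quotient formed by those with $x_i<-\frac32$. This gives
\[
\sum r_iL^2y_i\leq h^0(V|_C)+h^1(V(2)|_C)\leq\epsilon(V).
\]

Let $V^\circ$ be the subquotient of $V$ formed by the factors with $|x_i|\leq t_0$. The factors with $x_i>t_0$ have $H^2=0$, and those with $x_i<-t_0$ have $H^0=0$. Hence $h^1(V)\geq h^1(V^\circ)\geq-\chi(V^\circ)$. The discarded factors have $y_i\geq1$, so $\rk V^\circ\geq\rk V-\epsilon(V)$. The remaining ones satisfy $x_i^2\leq\frac94+2t_0y_i$. Summing the bounds on $\chi(V_i)$ over the factors of $V^\circ$ proves \eqref{eq:obstruction}.
\end{proof}

\end{document}
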